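# Two-Way Assisted Distillation of Quantum Coherence from Mixed States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study assisted coherence distillation from mixed states when the parties may act collectively on many copies and communicate in both directions. We extend the known coordinate-measurement formula to protocols with feedback, and prove two new upper bounds valid for any number of rounds. These results have three consequences. First, the quantum-incoherent relative entropy is not achievable in general, and it can fail by the largest possible margin: for a $d$-dimensional target, it can be $(1-o(1))\log d$ while the distillable coherence tends to zero. Second, the monogamy-like inequality known for pure states is false for mixed states. We exhibit two targets whose individual rates are exactly $1$ and whose joint rate is exactly $5/3$, and we prove a replacement inequality that holds for all states and is saturated by this example. Third, we determine the rate of weakly noisy Werner states to leading order in the noise. Feedback halves the loss of the protocol previously claimed to be optimal.

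## I. INTRODUCTION

In the resource theory of coherence [1], one fixes a reference basis $\{|i\rangle\}$ and regards diagonal states as free. An incoherent operation is one whose Kraus operators map each basis vector to a multiple of a basis vector. Winter and Yang [2] showed that such operations distill the state $\Phi_2=|+\rangle\langle+|$ from $\rho$ at the optimal rate $C_r(\rho)=S(\Delta\rho)-S(\rho)$. Here $\Delta$ is dephasing in the reference basis and $S$ is the von Neumann entropy.

Chitambar *et al.* [3] added an assistant. Alice may perform any operation on her part of $\rho_{AB}$, Bob is limited to incoherent operations, and they may exchange classical messages. These local quantum-incoherent operations and classical communication (LQICC) define an optimal rate $C_d^{A|B}$. It is bounded by the quantum-incoherent (QI) relative entropy,

$$
C_d^{A|B}(\rho)\le C_r^{A|B}(\rho):=S(\Delta^B\rho)-S(\rho), \tag{1}
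$$

with equality for pure states. Whether equality holds for all states was posed as an open question in [3]. The bound extends to separable operations that are incoherent on Bob's side (SQI) [4]. It is attained by the much larger class of all operations that preserve QI states, the states with $\Delta^B\rho=\rho$ [5].

For mixed states under LQICC, H.-Q.-C. Wang *et al.* [6] let Alice apply the same projective measurement $\{\Xi_A^i\}$ to every copy. They obtained the rate

$$
C_{\rm CoP}^{A|B}(\rho)=\max_{\{\Xi_A^i\}}\sum_iP_i\,C_r(\rho_B^i), \tag{2}
$$

where $P_i$ is the probability of outcome $i$ and $\rho_B^i$ is Bob's conditional state. Such measurements have been implemented for Werner states [7]. X.-L. Wang, Yue and Qin [8] claimed that they are optimal for these states, and inferred that (1) can be strict. Their converse treats only single-copy measurements by Alice, and we show below that the claimed rate is not optimal.

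For several targets, Ref. [6] proved the monogamy-like inequality

$$
C^{A|BC}\ge C^{A|B}+C^{A|C} \tag{3}
$$

for $C_{\rm CoP}$, on a class of pure states with a qubit assistant. The QI relative entropy obeys (3) for all states [9]. Hence $C_d$ obeys it for all pure states, and would obey it for all states if (1) were always an equality.

Here we decide both questions for mixed states, with no restriction on collective operations or on the number of rounds. Section II gives general lower and upper bounds and a distribution inequality valid for all states. Section III shows that the gap in (1) can be maximal, that (3) fails, and that feedback improves on (2) even for two-qubit Werner states. All results are analytical, and the proofs are in the appendices.

## II. TWO-WAY ASSISTED DISTILLATION OF COHERENCE

All systems are finite dimensional, logarithms are binary, and $h$ is the binary entropy. An LQICC protocol is a finite adaptive sequence of local instruments with announced outcomes. Bob's Kraus operators have the form $F_y|i\rangle=c_{y,i}|f_y(i)\rangle$, and may change the dimension. In particular, he may perform any destructive measurement, because every bra $\langle v|$ has this form. The rate is

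$$
C_d^{A|B}(\rho)=\sup\Big\{R:\lim_{n\to\infty}\inf_{\Lambda\in{\rm LQICC}}\big\|\Lambda(\rho^{\otimes n})-\Phi_2^{\otimes\lfloor nR\rfloor}\big\|_1=0\Big\},
$$

where the output belongs to Bob.

For $k\in\mathbb F_2^q$, define $Z^k|i\rangle=(-1)^{k\cdot i}|i\rangle$ on $q$ qubits, and let $|\tilde k\rangle=Z^k|+\rangle^{\otimes q}$. Each $|\tilde k\rangle$ is maximally coherent, so a mixture of these states becomes useful once Bob learns $k$.

**Lemma 1.**—Let $\omega=\sum_kp_k\,\omega^k_{AR}\otimes|\tilde k\rangle\langle\tilde k|_K$, where Alice holds $A$, Bob holds $K$, and $R$ is arbitrary. Let $r=0$ or $0<r<q-S(K|A)$. Then LQICC protocols acting only on $A^nK^n$ convert $\omega^{\otimes n}$, with vanishing trace-norm error, into

$$
\Big(\sum_kp_k\,|k\rangle\langle k|\otimes\omega^k_{AR}\Big)^{\otimes n}\otimes\Phi_2^{\otimes\lfloor nr\rfloor},
$$

where $|k\rangle\langle k|$ is a record known to both parties.

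This is data compression with quantum side information [10,11], carried out in the conjugate basis (Appendix A).

Now let $\rho_{AB}$ be arbitrary. Fix a labeling of Bob's basis by $q$-bit strings, padding his space if necessary. For any LQICC protocol $\Lambda$ with outputs $A'$, $B'$ and public record $T$, put

$$
\omega_{KA'B'T}=2^{-q}\sum_k|\tilde k\rangle\langle\tilde k|_K\otimes\Lambda\big(Z_B^k\rho_{AB}Z_B^k\big). \tag{4}
$$

**Theorem 1.**—For every $\rho_{AB}$ and every such $\Lambda$,

$$
C_d^{A|B}(\rho)\ge\max\big\{I(K:B'T)_\omega,\ I(K:A'T)_\omega\big\},
$$

where $I$ is the quantum mutual information.

The proof is in Appendix B. If $\Lambda$ is just a measurement by Alice, the first term equals $\sum_iP_iC_r(\rho_B^i)$, because averaging over $Z^k$ is dephasing. Thus Theorem 1 contains the rate (2).

The second term lets Bob speak first. If he measures $B$ destructively and announces the outcome $Y$, we obtain the *feedback rate*

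$$
C_F^{A|B}(\rho):=\sup I(K:AY)\le C_d^{A|B}(\rho),
$$

with the supremum over his measurements. An informationally complete measurement gives $I(K:AY)=0$ only if all the states $Z^k\rho Z^k$ coincide. Hence $C_F^{A|B}>0$ for every state that is not QI.

We turn to upper bounds. Let $E_R$ be the relative entropy of entanglement and $E_R^\infty$ its regularization. We use the standard chain [12]

$$
S(\rho_E)-S(\rho_{BE})\le E_D(\rho_{BE})\le E_R^\infty(\rho_{BE})\le E_C(\rho_{BE}), \tag{5}
$$

where $E_D$ is the distillable entanglement and $E_C$ is the regularization of the entanglement of formation $E_F$.

**Theorem 2.**—(i) If $\psi_{ABE}$ purifies $\rho_{AB}$ and has marginal $\rho_{BE}$, then

$$
C_d^{A|B}(\rho)\le S(\Delta\rho_B)-E_R^\infty(\rho_{BE}). \tag{6}
$$

(ii) If $\rho$ has positive partial transpose (PPT), then

$$
C_d^{A|B}(\rho)=C_d^{A|B}(\rho^{T_A})\le S(\Delta^B\rho)-S(\rho^{T_A}). \tag{7}
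$$

Part (ii) also holds for the SQI rate.

The proof is in Appendix C. Part (i) says that Bob's entanglement with the environment is lost from the rate, whatever Alice does. It is a two-way counterpart of the one-way trade-off of Koashi and Winter [13], and its proof is in the spirit of the tripartite monotones of Linden *et al.* [14]. A related bound for private randomness [15] uses the entanglement between the two active parties instead. The transposition idea in (ii) was used by Bäuml *et al.* for key repeaters [16].

**Corollary 1.**—If $\Delta^B\rho_{AB}=\rho_A\otimes\Delta\rho_B$, then

$$
S(\Delta\rho_B)-E_C(\rho_{BE})\le C_d^{A|B}\le S(\Delta\rho_B)-E_R^\infty(\rho_{BE})\le C_r^{A|B}.
$$

For such states, the two-way rate is therefore determined exactly whenever $E_C(\rho_{BE})=E_R^\infty(\rho_{BE})$.

*Distribution among several targets.*—In the feedback protocol, Alice's decoding almost always succeeds, so it barely disturbs her correlations with other parties. She can then assist again.

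**Theorem 3.**—For every state $\rho_{AB_1\cdots B_N}$, in any dimensions,

$$
C_d^{A|B_1\cdots B_N}\ge C_d^{A|B_1}+\sum_{\alpha=2}^NC_F^{A|B_\alpha}. \tag{8}
$$

The proof is in Appendix D. Each term on the right is optimized independently, and the first uses unrestricted LQICC. By comparison, the mixed-state inequality in Theorem 3 of [6] requires one measurement by Alice to serve all targets.

## III. DEMONSTRATION ON EXPLICIT STATES

*The gap to the QI relative entropy.*—Let Alice hold $m\ge1$ copies, and Bob one copy, of a uniformly random pure state of dimension $d$:

$$
\rho_{m,d}=\int d\phi\;|\phi\rangle\langle\phi|_A^{\otimes m}\otimes|\phi\rangle\langle\phi|_B .
$$

This state is separable. Its entropy changes greatly under partial transposition, a high-dimensional form of the difference between parallel and antiparallel spins [17].

**Theorem 4.**—There is a number $0\le\kappa\le2m/(d+1)$, equal to $2/(d+1)$ when $m=1$, such that

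$$
C_r^{A|B}(\rho_{m,d})=\log(m+1)-\kappa,\qquad
C_d^{A|B}(\rho_{m,d})\le\frac{m\log(d+m)}{d+m-1}-\kappa .
$$

In particular, for $m=\lceil d/(\log d)^2\rceil$ and $d\to\infty$,

$$
C_r^{A|B}\ge\log d-2\log\log d-o(1),\qquad C_d^{A|B}\le\frac{1+o(1)}{\log d}.
$$

Moreover, in all local dimensions of at least two, (1) is strict on at least half of the PPT states by Euclidean volume.

The proof is in Appendix E. This answers the question of [3] in the negative. Since $C_r^{A|B}\le\log d$ for every state, the gap is maximal to leading order. It already appears for two qubits: at $m=1$ and $d=2$, we have $C_r^{A|B}=1/3$ and $C_d^{A|B}\le\frac12\log3-\frac23<0.126$. The same bounds hold for SQI, which is therefore asymptotically weaker than the QI-preserving operations of [5].

*Failure of monogamy.*—Let $A$ have dimension five, let $b,c,e$ be qubits, and set

$$
|\Psi\rangle_{Abce}=\frac1{\sqrt6}\Big[|0\rangle\big(|000\rangle+|111\rangle\big)+|1\rangle|100\rangle+|2\rangle|011\rangle+|3\rangle|010\rangle+|4\rangle|101\rangle\Big].
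$$

Up to relabeling, the marginal on $bce$ is the state of Cubitt *et al.* [18], which is separable across two cuts and entangled across the third. Add two maximally mixed qubits and define

$$
\rho_{ABC}=\mathrm{Tr}_e|\Psi\rangle\langle\Psi|\otimes\frac{\mathbb I_{b'}}2\otimes\frac{\mathbb I_{c'}}2,\qquad B=bb',\quad C=cc'. \tag{9}
$$

The reference bases of $B$ and $C$ are their Bell bases, labeled by the eigenvalues of $X\otimes X$ and $Z\otimes Z$.

**Theorem 5.**—For the state (9),

$$
C_d^{A|B}=C_d^{A|C}=1,\qquad C_d^{A|BC}=\tfrac53,\qquad C_F^{A|C}=\tfrac23 .
$$

The first three values also hold with $C_{\rm CoP}$ in place of $C_d$.

The proof is in Appendix F. Alice can steer either $b$ or $c$ to a pure state, but not both, because the pair $bc$ is entangled with $e$. Thus (3) fails for mixed states, both for the rate of [6] and for the full LQICC rate. The same state saturates (8), since $\frac53=1+\frac23$.

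*Werner states.*—Let $\Psi^+$ project onto $(|00\rangle+|11\rangle)/\sqrt2$, and let $\rho_\eta=(1-3\eta)\Psi^++\eta(\mathbb I-\Psi^+)$, with the computational basis as reference.

**Theorem 6.**—As $\eta\to0$,

$$
C_d^{A|B}(\rho_\eta)=1-\eta\log\tfrac1\eta+O\big(\eta\log\log\tfrac1\eta\big),
$$

whereas $C_{\rm CoP}^{A|B}(\rho_\eta)=1-h(2\eta)=1-2\eta\log\frac1\eta+O(\eta)$.

The proof is in Appendix G. It refutes the identity $C_d^{A|B}=1-h(2\eta)$ claimed in [8]. With a fixed measurement basis, two of the three Pauli errors cause a loss. Our protocol first learns a block parity and then chooses the basis, so that only one of them causes a loss at leading order. The bilateral parity checks come from entanglement distillation [19], where their adaptive combination with hashing was introduced in [20].

## IV. CONCLUSION

For mixed states, the assisted distillable coherence is given neither by the coordinate-measurement formula nor by the QI relative entropy. Feedback exceeds the former for two qubits, and the latter can overestimate the rate by almost $\log d$. The monogamy-like inequality also fails, while Eq. (8) holds for every state and can be tight where monogamy is violated.

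We have not obtained a formula for $C_d^{A|B}$ on all states. We also leave open whether (1) is strict for weakly noisy Werner states beyond leading order.

## APPENDIX A: PROOF OF LEMMA 1

For $r=0$, Bob measures every qubit in the basis $|\pm\rangle$ and announces the result. Otherwise, put $H=S(K|A)$ and $\ell=nq-\lfloor nr\rfloor$, and choose $\delta>0$ with $q-r\ge H+2\delta$. Write $\mathbf k\in\mathbb F_2^{nq}$ for the string of labels.

The relative entropy of $\omega_{KA}$ to $2^{-q}\mathbb I\otimes\omega_A$ is $q-H$, and both states are block diagonal in $k$. For large $n$, the quantum Stein lemma [21] therefore gives operators $0\le Q_{\mathbf k}\le\mathbb I$ on $A^n$ with

$$
\alpha_n:=1-\sum_{\mathbf k}p_{\mathbf k}\mathrm{Tr}\,Q_{\mathbf k}\omega_A^{\mathbf k}\to0,\qquad
\sum_{\mathbf k}\mathrm{Tr}\,Q_{\mathbf k}\omega_A^{\otimes n}\le2^{n(H+\delta)}.
$$

Choose a uniformly random surjective linear map $G:\mathbb F_2^{nq}\to\mathbb F_2^\ell$. Two distinct strings have the same image with probability $(2^{nq-\ell}-1)/(2^{nq}-1)\le2^{-\ell}$. For each value $g$, define a measurement on $A^n$ by

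$$
M_{\mathbf k}=\Sigma_g^{-1/2}Q_{\mathbf k}\Sigma_g^{-1/2}\quad(G\mathbf k=g),\qquad \Sigma_g=\sum_{G\mathbf k'=g}Q_{\mathbf k'},
$$

completed by a failure outcome. The Hayashi–Nagaoka inequality [22] states that $\mathbb I-M_{\mathbf k}\le2(\mathbb I-Q_{\mathbf k})+4(\Sigma_g-Q_{\mathbf k})$. Averaging over $G$ shows that some $G$ has decoding error $e_n\le2\alpha_n+4\cdot2^{-n\delta}$.

Complete this $G$ to an invertible matrix $L$ whose first $\ell$ rows are $G$. The basis permutation $|z\rangle\mapsto|(L^{T})^{-1}z\rangle$ is incoherent and sends $|\tilde{\mathbf k}\rangle$ to $|\widetilde{L\mathbf k}\rangle$. Bob applies it, measures the first $\ell$ qubits in the basis $|\pm\rangle$, and announces $g=G\mathbf k$. Alice measures with Kraus operators $\sqrt{M_{\mathbf k}}$ and announces her estimate. If it is correct, Bob's $Z$ corrections turn his remaining qubits into $\Phi_2^{\otimes\lfloor nr\rfloor}$.

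The gentle measurement lemma [23] states that $\|\sqrt M\tau\sqrt M-\tau\|_1\le2\sqrt{1-\mathrm{Tr}M\tau}$ for a state $\tau$ and $0\le M\le\mathbb I$. Apply it to each $\omega_{AR}^{\mathbf k}$, average, and add the weight of the incorrect outcomes. The total error is at most $2\sqrt{e_n}+e_n\to0$. ∎

## APPENDIX B: PROOF OF THEOREM 1

Bob prepares $q$ qubits $K$ in the incoherent state $2^{-q}\mathbb I=2^{-q}\sum_k|\tilde k\rangle\langle\tilde k|$. He applies the permutation $|i\rangle_B|z\rangle_K\mapsto|i\rangle_B|z+i\rangle_K$. By phase kickback,

$$
|i\rangle|\tilde k\rangle\mapsto(-1)^{k\cdot i}|i\rangle|\tilde k\rangle .
$$

Running $\Lambda$ on $AB$ now produces the state (4).

Lemma 1, with side information $A'T$, gives the rate $q-S(K|A'T)=I(K:A'T)$.

Alternatively, Bob stores $T$ in the reference basis and distills by himself [2]. Every $|\tilde k\rangle$ has a uniform diagonal, so

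$$
C_r(\omega_{KB'T})=q+S(\Delta\omega_{B'T})-S(\omega_{KB'T})\ge I(K:B'T),
$$

because dephasing does not decrease entropy. ∎

## APPENDIX C: PROOF OF THEOREM 2 AND COROLLARY 1

Call an unnormalized operator $\omega$ on $BE$ *admissible* if it is positive definite, separable, and satisfies $\langle i|\mathrm{Tr}_E\,\omega|i\rangle\le1$ for all $i$. For a pure state $\psi_{ABE}$, define

$$
\mu(\psi)=\sup_{\omega\ \rm admissible}\big[S(\psi_{BE})+\mathrm{Tr}\,\psi_{BE}\log\omega\big].
$$

The bracket is minus the relative entropy $S(\psi_{BE}\|\omega)$.

Refine the protocol so that each outcome has a single Kraus operator. Replace each discarding step by a destructive measurement in the reference basis. The global state is then pure in every branch, and the average output is unchanged.

*Step 1: $\mu$ does not increase on average.* Suppose Alice measures and obtains $\psi^x$ with probability $p_x$. Then $\psi_{BE}=\sum_xp_x\psi_{BE}^x$. If each $\omega_x$ is admissible, so is $\sum_xp_x\omega_x$. Joint convexity of the relative entropy gives $\mu(\psi)\ge\sum_xp_x\mu(\psi^x)$.

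Suppose Bob applies $\{F_y\}$ and obtains $\psi^y$ with probability $p_y$. Choose an admissible $\omega_y$ on each output space, and put

$$
\omega=\sum_yF_y^\dagger\omega_yF_y=V^\dagger\Big(\bigoplus_y\omega_y\Big)V,
$$

where $V$ is the isometry $|v\rangle\mapsto\bigoplus_yF_y|v\rangle$. This operator is positive definite and separable. It is admissible because

$$
\langle i|\mathrm{Tr}_E\,\omega|i\rangle=\sum_y|c_{y,i}|^2\langle f_y(i)|\mathrm{Tr}_E\,\omega_y|f_y(i)\rangle\le\sum_y|c_{y,i}|^2=1 .
$$

The operator Jensen inequality $\log(V^\dagger OV)\ge V^\dagger(\log O)V$, valid for $O>0$ [24], gives

$$
\mathrm{Tr}\,\psi_{BE}\log\omega\ge\sum_yp_y\mathrm{Tr}\,\psi_{BE}^y\log\omega_y .
$$

Since $\psi_A=\sum_yp_y\psi_A^y$, purity and concavity give

$$
S(\psi_{BE})=S(\psi_A)\ge\sum_yp_yS(\psi_A^y)=\sum_yp_yS(\psi_{BE}^y).
$$

Adding these inequalities and optimizing the $\omega_y$ yields $\mu(\psi)\ge\sum_yp_y\mu(\psi^y)$.

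*Step 2: the final value.* Let $M=\lfloor nR\rfloor$ and $\Phi=\Phi_2^{\otimes M}$. Each final branch is a pure state $\psi^z$ of Bob's output and $E^n$. The operator $\tau=(2^M\Phi+\mathbb I)/2$ has unit diagonal and satisfies $\log\tau\ge M\Phi-\mathbb I$. Take $\omega=\tau\otimes\psi_E^z$, approximating $\psi_E^z$ by full-rank states if needed. Since $S(\psi_E^z)=S(\psi_B^z)$,

$$
\mu(\psi^z)\ge M\,\mathrm{Tr}\,\Phi\psi_B^z-1-S(\psi_B^z).
$$

Let $\bar\rho$ be Bob's average output and $f=\mathrm{Tr}\,\Phi\bar\rho$. Then $\sum_zp_zS(\psi_B^z)\le S(\bar\rho)\le1+(1-f)M$. Hence

$$
\sum_zp_z\mu(\psi^z)\ge(2f-1)M-2 . \tag{C1}
$$

*Step 3: the initial value.* Delete the basis vectors on which $\Delta\rho_B$ vanishes, and let $d$ be the remaining dimension. Then $\sigma=(\Delta\rho_B)^{\otimes n}$ is invertible and has $\nu\le(n+1)^d$ distinct eigenvalues. Let $\mathcal P$ be the pinching by its spectral projectors.

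For admissible $\omega$, put $\xi=\sigma^{1/2}\mathcal P(\omega)\sigma^{1/2}$. This operator is separable. Because $\sigma$ is diagonal, $\mathrm{Tr}\,\xi=\mathrm{Tr}[\sigma\,\mathrm{Tr}_E\,\omega]\le1$. The pinching inequality gives $\omega\le\nu\mathcal P(\omega)$, and $\mathcal P(\omega)$ commutes with $\sigma$. Operator monotonicity of the logarithm then yields

$$
\log\omega\le\log\nu+\log\xi-\log\sigma .
$$

Since $S(\rho_{BE}^{\otimes n}\|\xi)\ge E_R(\rho_{BE}^{\otimes n})$, we obtain

$$
\mu(\psi^{\otimes n})\le nS(\Delta\rho_B)-E_R(\rho_{BE}^{\otimes n})+d\log(n+1). \tag{C2}
$$

For an achievable rate, $f\to1$. Combining Step 1 with (C1) and (C2), dividing by $n$, and letting $n\to\infty$ proves (6).

*Part (ii).* An LQICC or SQI protocol has Kraus operators $L_z\otimes F_z$, and Bob's output is

$$
\sum_zF_z\,\mathrm{Tr}_A\big[(L_z^\dagger L_z\otimes\mathbb I)\rho^{\otimes n}\big]F_z^\dagger .
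$$

Replace every Kraus operator of Alice by its complex conjugate. This replaces $L_z^\dagger L_z$ by its transpose and preserves the completeness relations, so the new protocol belongs to the same class. On $(\rho^{T_A})^{\otimes n}$ it produces exactly the output above. The construction is an involution, so the two rates are equal.

Now apply (1), or its SQI version [4], to $\rho^{T_A}$. The states $\Delta^B\rho$ and $\Delta^B\rho^{T_A}$ differ by a transposition of each diagonal block, so they have equal entropy. This proves (7).

*Corollary 1.* By hypothesis, every conditional state that Alice prepares for Bob has diagonal $\Delta\rho_B$. Since $A$ purifies $BE$, her measurements realize every pure-state decomposition of $\rho_{BE}$. Theorem 1 thus gives the rate $S(\Delta\rho_B)-E_F(\rho_{BE})$. The hypothesis is preserved under tensor powers, so using blocks of copies gives the lower bound. Finally,

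$$
C_r^{A|B}=S(\Delta\rho_B)+S(\rho_A)-S(\rho_{AB})=S(\Delta\rho_B)-\big[S(\rho_E)-S(\rho_{BE})\big],
$$

and the last inequality follows from (5). ∎

## APPENDIX D: PROOF OF THEOREM 3

Each $B_\alpha$ with $\alpha\ge2$ performs the kickback of Appendix B with a register $K_\alpha$, measures his original system, and announces $Y_\alpha$. Write $K=K_2\cdots K_N$ and $Y=Y_2\cdots Y_N$. These operations leave $\rho_{AB_1}$ unchanged, and the marginal on $K_\alpha AY_\alpha$ is that of the bipartite feedback protocol.

The $K_\alpha$ are independent, so the chain rule and data processing give

$$
I(K:AY)=\sum_{\alpha\ge2}I(K_\alpha:AYK_2\cdots K_{\alpha-1})\ge\sum_{\alpha\ge2}I(K_\alpha:AY_\alpha).
$$

Apply Lemma 1 with side information $AY$ and $R=B_1$, and discard the classical records. With vanishing error, this leaves $\rho_{AB_1}^{\otimes n}\otimes\Phi_2^{\otimes\lfloor nr\rfloor}$, where $r$ is arbitrarily close to $I(K:AY)$. Alice and $B_1$ then run a protocol whose rate is arbitrarily close to $C_d^{A|B_1}$. The errors add by contractivity of the trace norm. Optimizing each measurement proves (8). ∎

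## APPENDIX E: PROOF OF THEOREM 4

Alice's space may be taken to be the symmetric subspace $\mathrm{Sym}^m(\mathbb C^d)$, of dimension $D_m=\binom{d+m-1}{m}$. Let $a_i$ be the bosonic annihilation operators, which are real in the occupation basis. Put $n_i=a_i^\dagger a_i$ and $\mathcal N=(m+1)D_{m+1}=(d+m)D_m$.

By Schur's lemma, $\rho=\rho_{m,d}$ is the normalized projector onto $\mathrm{Sym}^{m+1}(\mathbb C^d)$. On $\mathrm{Sym}^m\otimes\mathbb C^d$, this projector is the average of the identity and the $m$ swaps of Bob's particle with one of Alice's. Therefore

$$
\rho=\frac1{\mathcal N}\Big(\mathbb I+\sum_{i,j}a_j^\dagger a_i\otimes|i\rangle\langle j|\Big),\qquad S(\rho)=\log\mathcal N-\log(m+1).
$$

The dephased state is $\Delta^B\rho=\mathcal N^{-1}\sum_i(1+n_i)\otimes|i\rangle\langle i|$. Hence

$$
S(\Delta^B\rho)=\log\mathcal N-\kappa,\qquad\kappa:=\mathbb E\log(1+n_i).
$$

In this expectation all particles are measured in the reference basis, and $n_i$ counts Alice's outcomes that equal Bob's outcome $i$. Any two given particles agree with probability $d/D_2=2/(d+1)$. For nonnegative integers $x$, we have $0\le\log(1+x)\le x$, with equality on the right at $x=0,1$. This gives the stated properties of $\kappa$ and the value of $C_r^{A|B}$.

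Transposing in the occupation basis gives

$$
\rho^{T_A}=\frac{\mathbb I+JJ^\dagger}{\mathcal N},\qquad J=\sum_ia_i^\dagger\otimes|i\rangle:\ \mathrm{Sym}^{m-1}\to\mathrm{Sym}^m\otimes\mathbb C^d .
$$

Here $J^\dagger J=\sum_ia_ia_i^\dagger=(d+m-1)\mathbb I$. Thus $\rho^{T_A}$ has the eigenvalue $(d+m)/\mathcal N$ with multiplicity $D_{m-1}$, and all its other eigenvalues are $1/\mathcal N$. The larger eigenvalue carries total weight $D_{m-1}/D_m=m/(d+m-1)$. It follows that

$$
S(\rho^{T_A})=\log\mathcal N-\frac{m\log(d+m)}{d+m-1},
$$

and (7) gives the bound on $C_d^{A|B}$. The asymptotic statements follow by substitution.

For the volume statement, let $g(\rho)=S(\rho^{T_A})-S(\rho)$. This function is continuous on the convex set of PPT states and real analytic in its interior. It is nonzero at the embedded two-qubit state $\rho_{1,2}$, so its zero set has volume zero. Partial transposition preserves volume and reverses the sign of $g$. Hence $g>0$ on exactly half of the volume, and there (7) gives $C_d^{A|B}\le C_r^{A|B}-g<C_r^{A|B}$. ∎

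## APPENDIX F: PROOF OF THEOREM 5

Bell states have maximally mixed marginals. Hence $\tau_b\otimes\mathbb I/2$ and $\tau_{bc}\otimes\mathbb I/4$ have uniform diagonals in the reference bases, for any states $\tau_b$ and $\tau_{bc}$. Consequently

$$
C_r(\tau_b\otimes\mathbb I/2)=1-S(\tau_b),\qquad C_r(\tau_{bc}\otimes\mathbb I/4)=2-S(\tau_{bc}). \tag{F1}
$$

*Lower bounds.* Let Alice measure in the Fourier basis of $\mathrm{span}\{|0\rangle,|1\rangle,|2\rangle\}$, completed by $|3\rangle$ and $|4\rangle$. Each Fourier outcome leaves $bce$ in a state proportional to

$$
|000\rangle+|111\rangle+\zeta|100\rangle+\bar\zeta|011\rangle=\big(|0\rangle+\zeta|1\rangle\big)_b\big(|00\rangle+\bar\zeta|11\rangle\big)_{ce},
$$

where $\zeta^3=1$. The other two outcomes leave product states. Thus $b$ is always pure, and (F1) gives $C_{\rm CoP}^{A|B}\ge1$. The Fourier basis of $\mathrm{span}\{|0\rangle,|3\rangle,|4\rangle\}$ gives $C_{\rm CoP}^{A|C}\ge1$ in the same way.

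If Alice measures in the basis $|0\rangle,\dots,|4\rangle$, then $bc$ has entropy one with probability $1/3$ and is otherwise pure. Hence $C_{\rm CoP}^{A|BC}\ge5/3$.

*Upper bounds.* The qubit $b'$ shares one ebit with the purifying system of $\rho_{AB}$. Equations (5) and (6) give $C_d^{A|B}\le2-1=1$, and likewise $C_d^{A|C}\le1$.

The qubits $b'c'$ share two ebits with the purifying system of $\rho_{ABC}$. In addition, a parity measurement on $bc$ gives the even outcome with probability $1/3$. That outcome leaves $(|000\rangle+|111\rangle)/\sqrt2$, which is one ebit across $bc|e$. Hence $E_R^\infty\ge E_D\ge7/3$, and (6) gives $C_d^{A|BC}\le4-7/3=5/3$. Since $C_{\rm CoP}\le C_d$, all these bounds are equalities.

*Feedback rate.* With our labeling, the operators $Z^k$ on $C$ are $(X\otimes X)^{k_1}(Z\otimes Z)^{k_2}$. Measuring $c$ in the basis $\{|0\rangle,|1\rangle\}$ gives $Y=u+k_1$, where $u$ is the outcome without the kickback. The bit $u$ is uniform. Alice's conditional state is maximally mixed on $\mathrm{span}\{|0\rangle,|1\rangle,|4\rangle\}$ for $u=0$, and on $\mathrm{span}\{|0\rangle,|2\rangle,|3\rangle\}$ for $u=1$. Therefore $I(K:AY)=1-S(u|A)=2/3$. Conversely, Theorem 3 gives $C_F^{A|C}\le5/3-1$. ∎

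## APPENDIX G: PROOF OF THEOREM 6

Take $\eta\le1/8$. Every measurement by Alice leaves Bob with a Bloch vector of length at most $1-4\eta$, and hence with $C_r\le1-h(2\eta)$. Measuring $X$ attains this value, which determines $C_{\rm CoP}^{A|B}$. Evaluating (1) gives

$$
C_d^{A|B}\le1-2\eta-(1-2\eta)\,h\Big(\frac{\eta}{1-2\eta}\Big)=1-\eta\log\tfrac1\eta+O(\eta). \tag{G1}
$$

For the lower bound, use blocks of $m\ge2$ copies with $m\eta\le1/4$. Regard copy $t$ as $\Psi^+$ with an error $X^{a_t}Z^{b_t}$ on Bob's qubit. The errors are independent, and each nontrivial error has probability $\eta$. All bit arithmetic below is modulo two.

*The protocol.* Both parties apply the basis permutation

$$
|z_1,\dots,z_m\rangle\mapsto|z_1+z_m,\dots,z_{m-1}+z_m,z_m\rangle .
$$

Together, these operations preserve $(\Psi^+)^{\otimes m}$. The error on pair $t<m$ becomes $(a_t+a_m,b_t)$. The error on the last pair becomes $(a_m,s)$, where $s=\sum_{t=1}^mb_t$.

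Alice measures $X$ on her last qubit, and Bob applies $Z$ to his last qubit if her outcome is $-1$. That qubit is now $|\tilde s\rangle$. Apply Lemma 1 across many blocks, with no side information and with the remaining pairs as $R$. This yields $\Phi_2$ at rate $1-H(s)$ per block, where $H$ is the Shannon entropy. It also reveals each $s$ to both parties.

Alice next measures her remaining qubits in the eigenbasis of the Pauli operator $X$ if $s=0$, and of $Y$ if $s=1$. She announces the results. Bob's qubits are then in the corresponding product basis, with a known label shifted by an unknown string $W$:

$$
W_t=b_t+s(a_t+a_m),\qquad t<m .
$$

Given $s$, the string $W$ is independent of Alice's outcomes. Both bases are unbiased with respect to the reference basis, so Bob's average $C_r$ is $m-1-H(W|s)$. Distilling it [2] gives

$$
C_d^{A|B}\ge1-\frac{H(s)+H(W|s)}m .
$$

*The entropy estimate.* We have $\Pr(s=1)\le2m\eta$. Put $V_t=b_t+sa_t$, so that $W$ is a function of $s$, $a_m$ and $V_1,\dots,V_{m-1}$.

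The event $V_t=1$ requires an error on copy $t$. If $b_u=0$ for all $u\ne t$, then $s=b_t$, and $V_t=1$ only when $(a_t,b_t)=(0,1)$. By independence,

$$
\Pr(V_t=1)\le\eta+3\eta\cdot2m\eta\le\tfrac12 .
$$

Subadditivity of entropy now gives

$$
C_d^{A|B}\ge1-\frac{h(2m\eta)+h(2\eta)}m-h(\eta+6m\eta^2).
$$

For small $\eta$, put $\lambda=\log(1/\eta)$ and $m=\lceil1/(\eta\lambda)\rceil$. The inequality $h(x)\le x\log(e/x)$ shows that the fraction is $O(\eta\log\lambda)$, and that the last entropy is at most $\eta\lambda+O(\eta)$. Together with (G1), this proves the theorem. ∎
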